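\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\half}{\tfrac12}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Eisenstein series induced from Speh representations]{Poles and top Fourier coefficients of Eisenstein series on split classical or metaplectic groups, induced from Speh representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the poles in $Re(s)\geq 0$ of Siegel Eisenstein series induced from self-dual Speh representations, on symplectic, metaplectic and split special orthogonal groups, with no hypothesis on central $L$-values. We find the top nilpotent orbit of each residual representation, except in one case. There we prove that the expected orbit is attained if and only if some quadratic twist of a standard $L$-function is nonzero at the center. We give an example in which the pole exists and this condition fails. It also disproves the existence part of Jiang's conjecture on global Arthur packets.
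\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$, with adele ring $\BA$, and a self-dual, irreducible, cuspidal automorphic representation $\tau$ of $\GL_n(\BA)$. For $m\geq1$, let $\Delta(\tau,m)$ be the associated Speh representation \cite{MW89}. Let $G=G_N$ be one of the split groups $\Sp_{2N}$, $\SO_{2N}$, $\SO_{2N+1}$, or the metaplectic double cover $\Mp_{2N}$, and let $Q$ be a Siegel parabolic subgroup. We study the Eisenstein series $E_m(f,s)$ attached to
$$
I_m(s)=\mathrm{Ind}_{Q(\BA)}^{G_{mn}(\BA)}\Delta(\tau,m)|\det|^s .
$$
In the metaplectic case, the inducing data are twisted by the Weil factor $\gamma_\psi$. Write $\CE(m,e)$ for the space of residues at $s=e>0$, and $\CO(\CE(m,e))$ for the set of maximal partitions attached to its nonzero Fourier coefficients. We call $\tau$ symplectic if $L(\tau,\wedge^2,s)$ has a pole at $s=1$, and orthogonal if $L(\tau,\vee^2,s)$ does.

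For the linear groups, Jiang, Liu and Zhang \cite{JLZ13} located the possible poles. They are the points
$$
e=\frac{m-b}{2},\qquad 0\leq b<m,
$$
where the parity of $b$ is fixed by $G$ and the type of $\tau$. On $\Sp$, the top orbit at the rightmost pole was found by Liu \cite{L13} for symplectic $\tau$ with $L(\tau,\half)\neq0$, and the expected coefficient was produced by Jiang and Liu \cite{JL16} for orthogonal $\tau$. Ginzburg and Soudry \cite{GS22} considered all the poles, on $\Sp$ and $\Mp$. For symplectic $\tau$ they proved that $\CO(\CE(m,e))=((2n)^b,n^{4e})$, assuming that $L(\tau,\half)\neq0$. They left the orthogonal groups open.

We treat all four families, and replace this assumption by a necessary and sufficient condition. The full statement is Theorem \ref{main}. In short:

\medskip
{\bf Theorem:} {\it If $G$ is an orthogonal group, or $\tau$ is orthogonal, then every point $e$ above is a pole, and $\CO(\CE(m,e))$ is the single partition listed in \eqref{pSp}--\eqref{pB}.

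Let $G$ be $\Sp$ or $\Mp$, let $\tau$ be symplectic, and let $b\geq1$. Then $e$ is a pole if and only if $\epsilon(\tau,\half)=1$ or the parameter of some $\tau_v$ is not of the form $\phi\oplus\phi^\vee$. Moreover,
$$
\CO(\CE(m,e))=((2n)^b,n^{4e})
$$
if and only if $L(\tau\otimes\chi,\half)\neq0$ for some Hecke character $\chi$ with $\chi^2=1$.}
\medskip

One might hope that the last formula holds at every pole. This is true for $n=2$, by a theorem of Waldspurger. We show in Section 7 that it is false for $n=4$. There we also give a nonempty global Arthur packet of $\Sp_8$, no member of which attains the Barbasch--Vogan dual orbit. This disproves Part (3) of \cite[Conjecture 4.2]{J14}.

Two questions are not settled here. When all the twisted central values vanish, we do not find the smaller top orbits. For $n\geq4$, we do not prove that a twist with root number $1$ forces the existence of a nonvanishing twist.

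Our partitions correct those of \cite{GS22} in two cases with $\tau$ orthogonal. (We refer throughout to the December 2020 preprint of that paper.) The partition stated there for odd $n$ is $((2n)^b,(n+1)^{2e},(n-1)^{2e})$, which is too large when $e\geq1$. For even $n$ and central character $\omega_\tau\neq1$, it is $((2n)^b,(n+2)^{2e},(n-2)^{2e})$, which is always too large. Both assertions follow from Proposition \ref{upper}. As a check, take $n=1$, $G=\Mp_4$, $e=1$. The residues are theta series of one-dimensional quadratic forms, so their orbit is $(2,1,1)$ and not $(2,2)$. The results that we quote from \cite{GS22} do not depend on these two cases.

The proof uses the constant term induction of \cite{JLZ13}. As in \cite{JL16}, we produce Fourier coefficients from constant terms and then raise the orbit. A theorem of Gomez, Gourevitch and Sahi replaces the exchange of roots, and this lets us include the orthogonal groups. For symplectic $\tau$ on $\Sp$ and $\Mp$, we use the descent of Eisenstein series as in \cite{GS22}, but let the additive character vary. The existence of the poles in that case comes from an intertwining operator on $\Mp_{2n}$ at $s=0$.

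\medskip
{\bf Notation}
\medskip

We assume that $\tau$ is not the trivial character of $\GL_1(\BA)$, and that $n\geq2$ if $G$ is orthogonal. Fix a nontrivial character $\psi$ of $F\backslash\BA$, and put $\nu=|\det|$. We write $\pi_1\times\cdots\times\pi_r\rtimes\sigma$ for normalized induction, suppressing $\gamma_\psi$. Quadratic characters are allowed to be trivial.

As in \cite{GS22}, sections are smooth and holomorphic. Eisenstein series depend continuously on the section \cite{BL24}, so nonvanishing may be tested on dense subspaces. At a finite place, a dense subspace is the whole space. We write $\CE(m,0)$ for the space of values $E_m(f,0)$, and set $E_0=1$. When needed, $\tau$ is shown as a subscript.

A partition \emph{supports} a space of automorphic forms if the Fourier coefficient attached to some rational nilpotent orbit with that partition is nonzero on the space; see \cite{GRS03,JLS16}. The partition $(1,\dots,1)$ supports every nonzero space. For $\SO_{2N}$, we do not distinguish between objects exchanged by the outer automorphism.

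\section{Preliminaries and the main theorem}

{\bf 1. The points $e$ and the partitions $p(m,e)$}
\medskip

Let $\eta=\wedge^2$ for $\Sp_{2N}$ and $\SO_{2N}$, and $\eta=\vee^2$ for $\Mp_{2N}$ and $\SO_{2N+1}$. Let $X_m$ be the set of points $e=(m-b)/2$, with $b$ an integer, $0\leq b<m$, where $b$ is even if $L(\tau,\eta,s)$ has a pole at $s=1$, and odd otherwise. For $e\in X_m$ we always write
$$
b=m-2e,\qquad a=m+2e.
$$
For $\Sp_{2mn}$ and $\Mp_{2mn}$, define
\begin{equation}\label{pSp}
p(m,e)=\begin{cases}((2n)^b,n^{4e}),& n\text{ even},\\ ((2n)^b,n+1,n^{4e-2},n-1),& n\text{ odd}.\end{cases}
\end{equation}
Let $t=(n^{4e})$ if $n$ is odd, and $t=(n+1,n^{4e-2},n-1)$ if $n$ is even. For $\SO_{2mn}$, define
\begin{equation}\label{pD}
p(m,e)=\begin{cases}((2n)^b,n^{4e}),& b\text{ even},\\ ((2n)^{b-1},2n-1,t,1),& b\text{ odd}.\end{cases}
\end{equation}
For $\SO_{2mn+1}$, define
\begin{equation}\label{pB}
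p(m,e)=\begin{cases}(2n+1,(2n)^{b-1},n^{4e}),& b\text{ odd},\\ (2n+1,(2n)^{b-2},2n-1,t,1),& b\geq2\text{ even},\\ (t,1),& b=0.\end{cases}
\end{equation}
For the linear groups, $p(m,e)$ is the Barbasch--Vogan dual of $(a^n,b^n)$, with a part $1$ added for $\Sp$.

The \emph{exceptional case} is the case where $G$ is $\Sp$ or $\Mp$ and $\tau$ is symplectic. Then $n$ is even, and $b$ is even on $\Sp$ and odd on $\Mp$. In this case we consider the condition
\begin{itemize}
\item[(N)] $\epsilon(\tau,\half)=-1$, and at every place the parameter of $\tau_v$ has the form $\phi\oplus\phi^\vee$.
\end{itemize}

\begin{thm}\label{main}
I. The poles of $E_m(f,s)$ in $Re(s)\geq0$ are simple and lie in $X_m$. For $e\in X_m$, the space $\CE(m,e)$ is square-integrable, and every partition which supports it is at most $p(m,e)$.

II. Outside the exceptional case, every $e\in X_m$ is a pole, as the section varies, and $\CO(\CE(m,e))=p(m,e)$.

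III. In the exceptional case with $b=0$, the point $e$ is a pole if and only if $L(\tau,\half)\neq0$. Then $\CO(\CE(m,e))=p(m,e)$.

IV. In the exceptional case with $b\geq1$:
\begin{enumerate}
\item $e$ is a pole if and only if {\rm(N)} fails;
\item $\CO(\CE(m,e))=p(m,e)$ if and only if $L(\tau\otimes\chi,\half)\neq0$ for some quadratic character $\chi$.
\end{enumerate}
\end{thm}

\medskip
{\bf 2. Fourier coefficients}
\medskip

We use four known results. In the first three, $\Pi$ is an invariant space of automorphic forms on $G_N(\BA)$.

\medskip
{\bf (F1)} {\it Take the constant term of $\Pi$ along the parabolic subgroup with Levi part $\GL_r\times G_{N-r}$. Apply a Whittaker coefficient on $\GL_r$, and a coefficient with partition $p$ on $G_{N-r}$. If the result is nonzero, then $p\cup(r,r)$ supports $\Pi$.}

Indeed, add a large element of the center of $\mathfrak{gl}_r$ to the neutral element in the Levi subalgebra. This gives a Whittaker pair whose coefficient is the composite above, and whose nilpotent element has type $p\cup(r,r)$. By \cite[Theorem C]{GGS17}, the neutral coefficient for the same nilpotent element is nonzero. For covering groups, see \cite[\S1.2]{GGKPS}.

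\medskip
{\bf (F2)} (\cite[Corollary 6.6]{JLS16}, applied there to the classical groups.) {\it Let $p$ support $\Pi$. Let $i$ be a repeated part of $p$, odd for $\Sp$ and $\Mp$, and even for $\SO$. Assume that the number of parts of the other parity which exceed $i$ is odd for $\Sp_{2N}$, $\SO_{2N}$, and even for $\Mp_{2N}$, $\SO_{2N+1}$. Then replacing $(i,i)$ by $(i+1,i-1)$ gives a partition which supports $\Pi$.}

\medskip
{\bf (F3)} (\cite[Lemma 2.6]{GRS03}, \cite[Lemma 3.1]{JL15}.) {\it Let $G$ be $\Sp$ or $\Mp$, let $\Pi$ be a sum of irreducible representations, and let $p$ have no part larger than $2r$. Then $(2r,p)$ supports $\Pi$ if and only if $p$ supports some Fourier--Jacobi coefficient of $\Pi$ attached to $(2r,1^{2N-2r})$.}

\medskip
{\bf (F4)} (\cite[I.16, I.17, II.1.3]{MW87}; see \cite{P15} for covering groups.) {\it Let $v$ be a finite odd place. Let $\Pi_v$ be a constituent of the representation induced from an irreducible representation $\sigma$ of a Levi subgroup, along a parabolic subgroup with nilradical $\mathfrak u$. Every orbit for which $\Pi_v$ has a nonzero twisted Jacquet module lies in the closure of $G\cdot(\mathrm{WF}(\sigma)+\mathfrak u)$.}

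The wave front set $\mathrm{WF}(\sigma)$ is zero for a character. For a Weil representation, it consists of elements of rank at most one.

\medskip
{\bf 3. $L$-functions and the discrete spectrum}
\medskip

Let $S$ be a finite set of places, containing the Archimedean ones, outside which all data are unramified. Put $\zeta^S(s)=L^S(\tau\times\tau,s)$. We recall from \cite{JS81,Sh10} that $L^S(\tau,s)$ is entire. The functions $L^S(\tau,s)$, $L^S(\tau,\wedge^2,s)$, $L^S(\tau,\vee^2,s)$ are holomorphic and nonzero on $Re(s)\geq1$, except that exactly one of the last two has a simple pole at $s=1$. Each $\tau_v$ is induced from tempered representations twisted by exponents in $(-\half,\half)$. In particular, $L^S(\tau,s)$ and $L(\tau,s)$ have the same order at $\half$.

By \cite[Theorem 1.5.2]{A13} and \cite[Theorem 1.1]{GI18}, an irreducible discrete automorphic representation of $G$ has, almost everywhere, the Satake parameters of a sum $\boxplus(\tau_i,b_i)$. Here the $\tau_i$ are self-dual and cuspidal. The integer $b_i$ is even if $L(\tau_i,\eta,s)$ has a pole at $s=1$, and odd otherwise. On $\Sp$ we also use Arthur's multiplicity formula. Finally, the local parameters of $\tau$ have the same type, symplectic or orthogonal, as $\tau$ \cite[Theorem 1.4.2]{A13}.

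\medskip
{\bf 4. Descent of Eisenstein series}
\medskip

Let $G$ be $\Sp$ or $\Mp$, and let $G'$ be the other one. For $\beta\in F^*$, let $D_\beta$ be the Fourier--Jacobi coefficient attached to $(2n,1^{2n(m-1)})$ and $\psi^\beta(x)=\psi(\beta x)$. The following is the identity of \cite[Theorems 7.1, 7.4, 8.1, 8.3]{GS21}, together with \cite[Corollary 2.5, Proposition 2.6]{GS22}.

\begin{thm}\label{descent}
Let $m\geq2$. The coefficient $D_\beta$ takes $E_m(f,s)$, for $\tau$ on $G$, to an Eisenstein series $E_{m-1}(\Lambda,s)$, for $\tau\otimes\chi$ on $G'$. The sections $\Lambda$ are holomorphic at every $e>0$, and their values at $e$ span a dense subspace. The quadratic character $\chi$ depends on $\beta$, and every quadratic character occurs.
\end{thm}

The statement in those papers is for a single additive character. We have applied it to $\psi^\beta$, using $\gamma_{\psi^\beta}=\gamma_\psi\chi_\beta$, where $\chi_\beta$ is the quadratic character of $\beta$. The unramified factor of $\Lambda$ is a ratio of Euler products which converge absolutely at $e>0$, so no central value is involved. Once the poles are known to be simple, it follows that
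\begin{equation}\label{dense}
D_\beta\,\CE_\tau(m,e)\ \text{ spans a dense subspace of }\ \CE_{\tau\otimes\chi}(m-1,e).
\end{equation}

\section{Constant terms and poles}

Let $k\in\{1,2\}$, $k\leq m$, and let $P_k$ be the standard parabolic subgroup with Levi part $M_k=\GL_{kn}\times G_{(m-k)n}$. We unfold the constant term along $P_k$, as in \cite{JLZ13}.

The double cosets in $Q\backslash G/P_k$ are indexed by the dimension $r$ of the intersection of two isotropic subspaces. The coset indexed by $r$ involves the constant term of $\Delta(\tau,m)$ along the parabolic subgroup of type $(r,(m-k)n,kn-r)$. This vanishes unless $r=in$ for an integer $i$. In that case, with $j=k-i$, it takes values in
\begin{equation}\label{speh}
\Delta(\tau,i)\nu^{-\frac{m-i}2}\otimes\Delta(\tau,m-k)\nu^{\frac{i-j}2}\otimes\Delta(\tau,j)\nu^{\frac{m-j}2}.
\end{equation}
The Weyl element of the coset dualizes the last block and moves it past the middle one. Hence
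\begin{equation}\label{CT}
E_m(f,s)_{P_k}=\sum_{i+j=k}E^{M_k}(A_{ij}(s)f),
\end{equation}
where $E^{M_k}$ is the Eisenstein series on $M_k$, and $A_{ij}(s)f$ is a section of
$$
J_{ij}(s)=\Big(\Delta(\tau,i)\nu^{s-\frac{m-i}2}\times\Delta(\tau,j)\nu^{-s-\frac{m-j}2}\Big)\otimes I_{m-k}\big(s+\tfrac{i-j}2\big).
$$
For $\SO_{2mn}$ with $m=k$, there are two classes of $P_k$. We use both, and each term of \eqref{CT} occurs for one of them.

The operator $A_{k0}(s)$ involves no noncompact integration and is entire. For $j=1$, the Gindikin--Karpelevich formula gives
\begin{equation}\label{GK}
A_{i1}(s)=r_i^S(s)\bigotimes_{v\in S}A_v(s),\qquad
r_i^S(s)=c^S\big(s+\tfrac{m-1}2\big)\frac{\zeta^S(2s+i)}{\zeta^S(2s+m-1)},
\end{equation}
on sections unramified outside $S$. Here
$$
c^S(x)=\frac{L^S(\tau,\eta,2x)}{L^S(\tau,\eta,2x+1)},
$$
with the extra factor $L^S(\tau,x)/L^S(\tau,x+1)$ when $G=\Sp$. The factor $c^S$ comes from dualizing $\tau\nu^x$, with $x=s+\frac{m-1}2$. The ratio of the $\zeta^S$ is the product of the factors $\zeta^S(x+y)/\zeta^S(x+y+1)$, over the exponents $y$ of the middle block.

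\begin{lem}\label{local}
For $Re(s)\geq\half$, the operator $A_v(s)$ is holomorphic and has dense image in $J_{i1}(s)_v$.
\end{lem}

\begin{proof}
The operator is obtained from a product of standard operators on $\tau_v\nu^x\rtimes1$ and on the representations $\tau_v\nu^y\times\tau_v\nu^{-x}$. We have $Re(x)\geq\half$ and $Re(x+y)\geq1$. The exponents of $\tau_v$ lie in $(-\half,\half)$, so all these operators are in their range of absolute convergence.

Let $C$ be the double coset in question. It is closed in an open subset of the group. Hence a smooth section on $C$, compactly supported modulo $Q$, extends to a section $f$ whose support misses $\overline C\setminus C$. The manifold $Q\backslash C$ fibers over the flag variety of $M_k$ on which $J_{i1}(s)_v$ is realized. The section $A_v(s)f$ is the integral of $\kappa_v\circ f$ along the fibers, where $\kappa_v$ is the local factor of the map from $\Delta(\tau,m)$ to \eqref{speh}. The target of $\kappa_v$ is irreducible, so $\kappa_v$ has dense image. On a trivializing open subset of the base, take $f$ to be a vector times a function on the base times a bump function on the fiber. A partition of unity shows that the resulting integrals span a dense subspace.
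\end{proof}

\begin{prop}\label{poles}
The poles of $E_m(f,s)$ in $Re(s)\geq0$ are simple and lie in $X_m$. The residues are square-integrable.
\end{prop}

\begin{proof}
There are no poles on $Re(s)=0$, since $\Delta(\tau,m)$ is discrete \cite{MW95}. The series is concentrated on Levi subgroups $\GL_n^m$, so the order of a pole can be read from \eqref{CT} with $k=1$. Call $(i,j)=(1,0)$ the first term and $(0,1)$ the second.

The cuspidal exponents $(x_1,\dots,x_m)$ arise from $m$ successive choices of one of the two terms. If the first $l$ choices consist of $i$ first terms and $j$ second terms, then
\begin{equation}\label{sums}
x_1+\cdots+x_l=i\Big(s-\frac{m-i}2\Big)-j\Big(s+\frac{m-j}2\Big).
\end{equation}
By Langlands' criterion \cite[I.4.11]{MW95}, a form is square-integrable if these sums have negative real parts for all its exponents. We prove the proposition, together with this negativity, by induction on $m$. Note that the sums \eqref{sums} have real part at most $0$ when $Re(s)=0$. Let $s_0$ be a pole.

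Assume first that $0<Re(s_0)<\half$. Then \eqref{sums} has negative real part unless $i=m$. The term with $i=m$ is the constant term of $f$ itself, and is holomorphic. Thus the leading Laurent coefficient at $s_0$ is square-integrable.

Assume next that $Re(s_0)\geq\half$. By Lemma \ref{local} and the induction hypothesis, the pole has one of three sources, and is simple in each case.
\begin{enumerate}
\item The first term has a pole. Then $s_0+\half\in X_{m-1}$, so $s_0\in X_m$ with $b\geq2$. The first exponent is $-\frac{b-1}2<0$, and the rest form an exponent of $\CE(m-1,s_0+\half)$.
\item The second term has a pole and $Re(s_0)>\half$. Here $r_0^S$ is holomorphic, so $s_0-\half\in X_{m-1}$ and $s_0\in X_m$. The first exponent is $-\frac{a-1}2<0$, and the rest form an exponent of $\CE(m-1,s_0-\half)$.
\item The second term has a pole and $Re(s_0)=\half$. Here $E_{m-1}$ is holomorphic at $s_0-\half$. The only possible pole of $r_0^S$ on this line is a simple one at $s_0=\half$. The first exponent is $-\frac m2$, and the rest form an exponent of $\CE(m-1,0)$.
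\end{enumerate}
In all three cases, the partial sums are negative.

So the leading coefficient at any pole is square-integrable. Its Satake parameters are those of the isobaric sum of the representations $\tau\nu^{\pm(s_0+\frac{m-1}2-l)}$, $0\leq l<m$, with a trivial character added for $\Sp$. Compare this with the description of the discrete spectrum in Section 2, using the uniqueness of isobaric decompositions \cite{JS81}. Since $\tau\nu^{iu}$ is not self-dual for real $u\neq0$, we find that $m-2s_0$ is an integer, of the parity prescribed for $b$. This excludes $0<Re(s_0)<\half$, and shows in case (3) that $\half\in X_m$.
\end{proof}

\begin{prop}\label{lift}
Let $e\in X_m$.
\begin{enumerate}
\item Let $b\leq1$ and $m\geq2$. Then $\CE(m,e)\neq0$ if and only if $\CE(m-1,e-\half)\neq0$. If $p$ supports the latter space, then $p\cup(n,n)$ supports $\CE(m,e)$.
\item Let $b\geq2$. If $p$ supports $\CE(m-2,e)$, then $p\cup(2n,2n)$ supports $\CE(m,e)$.
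\item Let $m=1$, $e=\half$. Then $\CE(1,\half)\neq0$ if and only if $c^S$ has a pole at $\half$. In that case, it is supported by $(n,n)$, or by $(n,n,1)$ for $\SO_{2n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $k=1$. The first term of \eqref{CT} is holomorphic at $e$, since $e+\half\geq\frac m2$ is not in $X_{m-1}$. The function $r_0^S$ is finite and nonzero at $e$ if $e\geq1$, and has a simple pole at $e$ if $e=\half$. Thus the constant term of the residue is a nonzero multiple of $(1\otimes R)(\otimes_{v\in S}A_v(e)f_v)$. Here $R$ is the residue of $E_{m-1}$ at $e-\half$ when $e\geq1$, and its value at $0$ when $e=\half$.

By Lemma \ref{local}, as $f$ and $S$ vary, these constant terms span a dense subspace of $\tau\nu^{-\frac{a-1}2}\otimes\CE(m-1,e-\half)$. This proves the first assertion. The second follows from (F1), since $\tau$ is generic.

(2) Take $k=2$, and apply a Whittaker coefficient on $\GL_{2n}$ to \eqref{CT}. The terms $(2,0)$ and $(0,2)$ disappear, since $\Delta(\tau,2)$ is not generic. On the term $(1,1)$, the Whittaker coefficient is $\zeta^S(2s+1)^{-1}$ times a product of Jacquet integrals. This is a family of functionals which is holomorphic and nonzero at $e$. The function $r_1^S$ is also finite and nonzero at $e$.

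We are left with an Eisenstein series $E_{m-2}(f',s)$, where $f'$ is holomorphic at $e$. By Lemma \ref{local}, the values of the sections $f'$ at $e$ span a dense subspace of $I_{m-2}(e)$. Now take residues and apply (F1).

(3) The constant term of the residue is $\mathrm{Res}_{s=1/2}\,c^S(s)$ times $\otimes_{v\in S}A_v(\half)f_v$. Apply Lemma \ref{local} and (F1).
\end{proof}

\section{An upper bound for the orbits}

For the linear groups, bounds of the following kind are the subject of \cite{JL21}. We give a direct proof which includes $\Mp$. The rearrangement of Satake parameters with which it begins is that of \cite[Propositions 3.1, 3.2]{GS20}.

\begin{prop}\label{upper}
Let $e\in X_m$. Let $\Pi$ be an irreducible automorphic representation such that $\Pi_v$ is the unramified constituent of $I_m(e)_v$ for almost all $v$. If $p$ supports $\Pi$, then $p\leq p(m,e)$.
\end{prop}

\begin{proof}
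Choose an odd unramified place $v$, as in the statement, at which the quadratic character $\omega_\tau$ is trivial. The Satake parameter of $\tau_v$ then consists of $[n/2]$ pairs $\chi_i,\chi_i^{-1}$, together with $1$ if $n$ is odd.

The exponents of $\Delta(\tau,m)\nu^e$ form the segment $[-\frac{b-1}2,\frac{a-1}2]$. As a multiset, the union of this segment and its negative is the union of the centered segments of lengths $a$ and $b$. Using the Weyl group, we see that $\Pi_v$ is a constituent of
\begin{equation}\label{ind}
\prod_{i=1}^{[n/2]}\big(\chi_i\circ{\det}_{\GL_a}\times\chi_i\circ{\det}_{\GL_b}\big)\rtimes\theta .
\end{equation}
If $n$ is even, $\theta$ is absent. If $n$ is odd, we may take for $\theta$ any representation of $G_m(F_v)$ having an unramified constituent with exponents $[-\frac{b-1}2,\frac{a-1}2]$, up to signs.

Suppose that a nilpotent operator on the defining space maps each member of a flag into the preceding one, and that the successive quotients have dimensions $d_j$. Then its partition satisfies
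\begin{equation}\label{flag}
p_1+\cdots+p_l\leq\sum_j\min(d_j,l)\qquad(l\geq1).
\end{equation}
These inequalities persist in the closure of an orbit. By (F4), we may apply them to $p$, with the flag attached to the inducing data. Put
$$
q=((2n)^b,n^{4e}),\qquad T_l=q_1+\cdots+q_l=n\min(a,l)+n\min(b,l).
$$

Let $n$ be even. The $d_j$ are $a$ and $b$, each $n$ times, with an extra $1$ for $\SO_{2mn+1}$. Thus $p\leq q$, where in the last case the first part of $q$ is increased by $1$. For $\Sp$ and $\Mp$, this is the assertion. For the orthogonal groups, $p$ is also bounded by the orthogonal collapse of this partition. By \cite[Lemma 6.3.3]{CM93}, the collapse is \eqref{pD} or \eqref{pB}.

Let $n$ be odd. Then $\tau$ is orthogonal, so $a,b$ are odd for $\Sp$ and $\SO_{2mn}$, and even for $\Mp$ and $\SO_{2mn+1}$. The product in \eqref{ind} contributes $a$ and $b$, each $n-1$ times, to the $d_j$. We make two choices of $\theta$.

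First, induce $\theta$ from a character of $\GL_m$. For $l\leq b$, \eqref{flag} gives the bound $T_l$, or $T_l+1$ for $\SO_{2mn+1}$.

Second, induce $\theta$ from the Levi subgroup in the table below. On the general linear factor take a suitable character. On the other factor take the trivial representation, or an even Weil representation in the metaplectic case. This factor accounts for the exponents up to $\frac{a-1}2$, and the character accounts for the rest.
$$
\begin{array}{llll}
G&\text{Levi subgroup of }G_m&\text{dimensions }d_j&\kappa\\ \hline
\Sp_{2mn}&\GL_{(b+1)/2}\times\Sp_{a-1}&\frac{b+1}2,\ \frac{b+1}2,\ a-1&1\\[2pt]
\Mp_{2mn}&\GL_{b/2}\times\Mp_a&\frac b2,\ \frac b2,\ 1,\ a-1&1\\[2pt]
\SO_{2mn}&\GL_{(b-1)/2}\times\SO_{a+1}&\frac{b-1}2,\ \frac{b-1}2,\ a+1&-1\\[2pt]
\SO_{2mn+1}&\GL_{b/2}\times\SO_{a+1}&\frac b2,\ \frac b2,\ a+1&0
\end{array}
$$
In the second row, we refined the flag by the image of a nilpotent element of rank one. For $b\leq l\leq a$, \eqref{flag} now gives the bound $T_l+\kappa$.

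For $\Sp$ and $\Mp$, the partial sums of $p(m,e)$ are $T_l$ for $l\leq b$, and $T_l+1$ for $b<l<a$. For $\SO_{2mn}$, they are $T_l$ for $l<b$, and $T_l-1$ for $b\leq l\leq a$. For $\SO_{2mn+1}$, they are $T_l+1$ for $l<b$, and $T_l$ for $b\leq l\leq a$. For larger $l$, they equal the dimension of the space. Hence $p\leq p(m,e)$ in each case.
\end{proof}

\section{The Eisenstein series $E_1(f,s)$ on $\Mp_{2n}$ at $s=0$}

Let $\pi$ be an irreducible self-dual representation of $\GL_d(F_v)$. After identifying $\pi$ with its dual, we have the standard operator
$$
M_\pi(s):\pi\nu^s\rtimes1\longrightarrow\pi\nu^{-s}\rtimes1
$$
on $\Mp_{2d}(F_v)$. For a meromorphic family of operators $B(s)$, we denote by $B^\circ$ its leading Laurent coefficient at $s=0$.

\begin{lem}\label{nonscalar}
Let $\tau$ be symplectic. If the parameter of $\tau_v$ is not of the form $\phi\oplus\phi^\vee$, then $M_{\tau_v}^\circ$ is not a scalar.
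\end{lem}

\begin{proof}
The parameter of $\tau_v$ is symplectic, and $\tau_v$ is generic and unitary. Hence
$$
\tau_v=\rho_1^\vee\times\rho_2^\vee\times(\delta_1\times\cdots\times\delta_r)\times\rho_2\times\rho_1,
$$
where $\rho_1$ has exponents in $(0,\half)$, $\rho_2$ is tempered, and the $\delta_i$ are distinct discrete series representations with symplectic parameters. The factors $\rho_1,\rho_2$ may be absent. By assumption $r\geq1$, so $v$ is not complex.

We first remove $\rho_1$ and then $\rho_2$. Let $\pi=\rho^\vee\times\pi_0\times\rho$, with $\pi_0$ self-dual and tempered, and $\rho$ either tempered or with positive exponents. We claim that if $M_\pi^\circ$ is a scalar, then so is $M_{\pi_0}^\circ$. Let
$$
B(s):\ \rho^\vee\nu^s\times\pi_0\nu^s\times\rho\nu^s\rtimes1\longrightarrow\rho^\vee\nu^s\times\rho^\vee\nu^{-s}\times\pi_0\nu^s\rtimes1
$$
be the standard operator which dualizes the last block and moves it past $\pi_0$. View the target as induced from the Levi subgroup $L$ whose general linear factor contains the first two blocks. Let $C(s)$ be induced from the operator $C_1(s)\otimes M_{\pi_0}(s)$ on $L$, where $C_1(s)$ exchanges these two blocks.

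The operators $B(-s)M_\pi(s)$ and $C(s)B(s)$ correspond to the same Weyl element. By the composition law for standard operators,
\begin{equation}\label{cocycle}
B(-s)M_\pi(s)=u(s)C(s)B(s),
\end{equation}
where $u$ is a nonzero meromorphic function, made of Plancherel factors.

The restrictions to $L$ of the functions in the image of $B^\circ$ are dense in $(\rho^\vee\times\rho^\vee)\otimes(\pi_0\rtimes1)$. Indeed, if $\rho$ has positive exponents, then $B(s)$ converges near $0$, and the second part of the proof of Lemma \ref{local} applies. If $\rho$ is tempered, then $B(s)$ is a scalar multiple of a unitary operator for imaginary $s\neq0$ near $0$. Hence $B^\circ$ is a nonzero multiple of a unitary operator.

In particular, $C^\circ B^\circ\neq0$. If $M_\pi^\circ$ is a scalar, the leading coefficients in \eqref{cocycle} show that $C^\circ B^\circ$ is a multiple of $B^\circ$. By density, $C_1^\circ\otimes M_{\pi_0}^\circ$ is a scalar, and the claim follows.

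It remains to treat $\pi_0=\delta_1\times\cdots\times\delta_r$. The operator $M_{\pi_0}(s)$ is a product of the operators $M_{\delta_i}(s)$ and the operators on $\delta_i\nu^s\times\delta_j\nu^{-s}$, $i\neq j$. On the imaginary axis, each factor $M$ satisfies $M^*M=\mu^{-1}$, where $\mu$ is its Plancherel measure. So it is holomorphic at $0$ if $\mu(0)\neq0$. For the factors of the second kind, this holds because $\delta_i\not\cong\delta_j$.

For $M_{\delta_i}$ and finite $v$, Szpruch's formula for the local coefficient \cite{Sz10} shows that $\mu(s)$ has the same zeros and poles as
$$
\gamma(\delta_i,\vee^2,2s,\psi_v)\,\gamma(\delta_i,\vee^2,-2s,\psi_v^{-1}).
$$
This is nonzero at $0$, because the parameter of $\delta_i$ is irreducible and not orthogonal; see \cite{H10}. For real $v$, the representation $\delta_i$ embeds in a principal series of $\GL_2(\mathbb R)$ with exponents $\pm w/2$, $w$ odd. Up to constants, the Plancherel measure of $\Mp_2(\mathbb R)$ is $x\tan\pi x$, taken at $x=s\pm w/2$, and the $\GL_2$ factor is $s\tan\pi s$. By multiplicativity, $\mu(s)$ is proportional to $(s^2-w^2/4)\,s\cot\pi s$, which is nonzero at $0$.

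Thus $M_{\pi_0}(s)$ is holomorphic at $0$. Choose $f$ supported in the open cell, with $M_{\pi_0}(0)f(1)\neq0$. Since $f(1)=0$, the operator $M_{\pi_0}^\circ=M_{\pi_0}(0)$ is not a scalar.
\end{proof}

\begin{prop}\label{center}
Let $\tau$ be symplectic. If {\rm(N)} fails, then $\CE(1,0)\neq0$ on $\Mp_{2n}(\BA)$.
\end{prop}

\begin{proof}
Assume that $\CE(1,0)=0$. We show that (N) holds. The constant term of $E_1(f,s)$ along $Q$ is $f+M(s)f$, so the global operator satisfies $M(0)=-1$.

On sections unramified outside $S$, we have $M(s)=c^S(s)\otimes_{v\in S}M_{\tau_v}(s)$. Hence $M(0)$ is a multiple of $\otimes_{v\in S}M_{\tau_v}^\circ$, and each $M_{\tau_v}^\circ$ is a scalar. By Lemma \ref{nonscalar}, every local parameter has the form $\phi\oplus\phi^\vee$.

For a suitable generic character, the Whittaker coefficient of $E_1(f,s)$ is
$$
\frac{L^S(\tau,s+\half)}{L^S(\tau,\vee^2,2s+1)}
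$$
times a product of Jacquet integrals \cite{BFH91,Sz10}. These integrals are entire, and nonzero for suitable data. So the coefficient equals $s^dW_s(f_s)$, where $d$ is the order of $L(\tau,s)$ at $\half$, and $W_s$ is a family of functionals which is holomorphic and nonzero at $s=0$. The functional equation of the Eisenstein series gives
$$
s^dW_s(f_s)=(-s)^dW_{-s}(M(s)f_s).
$$
Divide by $s^d$ and put $s=0$. Since $M(0)=-1$, we get that $d$ is odd. Therefore $\epsilon(\tau,\half)=-1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent I. The assertions on poles are Proposition \ref{poles}. The space $\CE(m,e)$ is a square-integrable quotient of $I_m(e)$. Hence it is a direct sum of irreducible representations, and Proposition \ref{upper} applies to each summand.

In the remaining parts, it is therefore enough to decide whether $\CE(m,e)$ is nonzero and whether $p(m,e)$ supports it.

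\medskip
\noindent II. We start with two initial cases. If $b$ is even, then $L^S(\tau,\eta,s)$ has a pole at $1$, and $G\neq\Sp$ since we are not in the exceptional case. So $c^S$ has a pole at $\half$, and Proposition \ref{lift}(3) applies.

If $b$ is odd, then $G\neq\Mp$. The Whittaker coefficient of $E_1(f,s)$ is a product of Jacquet integrals, divided by $L^S(\tau,\eta,2s+1)$, and also by $L^S(\tau,s+1)$ when $G=\Sp$ \cite{Sh10}. These denominators are finite and nonzero at $s=0$. Hence $\CE(1,0)$ is supported by the regular partition $(2n)$, $(2n-1,1)$ or $(2n+1)$, according as $G$ is $\Sp_{2n}$, $\SO_{2n}$ or $\SO_{2n+1}$.

Starting from these cases, apply Proposition \ref{lift}(1) until the point $e$ is reached, and then Proposition \ref{lift}(2), $[b/2]$ times. We find that $\CE(m,e)$ is nonzero, and is supported by
$$
\begin{array}{ll}
((2n)^b,n^{4e})&\text{for }\Sp,\ \Mp,\text{ and for }\SO_{2mn}\text{ with }b\text{ even},\\
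((2n)^{b-1},2n-1,n^{4e},1)&\text{for }\SO_{2mn}\text{ with }b\text{ odd},\\
(2n+1,(2n)^{b-1},n^{4e})&\text{for }\SO_{2mn+1}\text{ with }b\text{ odd},\\
((2n)^b,n^{4e},1)&\text{for }\SO_{2mn+1}\text{ with }b\text{ even}.
\end{array}
$$
Where this partition differs from $p(m,e)$, we use (F2).
\begin{itemize}
\item For $\Sp$ and $\Mp$ with $n$ odd, take $i=n$. There are $b$ larger even parts, and $b$ is odd on $\Sp$ and even on $\Mp$.
\item For $\SO_{2mn}$ with $b$ odd and $n$ even, take $i=n$. There is one larger odd part.
\item For $\SO_{2mn+1}$ with $b$ even, first take $i=2n$ if $b\geq2$. There is no larger odd part. Then take $i=n$ if $n$ is even. There are now two larger odd parts, or none if $b=0$.
\end{itemize}
In each case, we obtain $p(m,e)$.

\medskip
\noindent III. Here $G=\Sp$, and $c^S$ has a pole at $\half$ if and only if $L(\tau,\half)\neq0$. By Proposition \ref{lift}(3),(1), this is equivalent to $\CE(m,\frac m2)\neq0$, and then $(n^{2m})$ supports this space.

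\medskip
\noindent IV. Fix $e$, and let $b\geq0$ vary. Thus $m=2e+b$, and the group is $\Sp$ for even $b$ and $\Mp$ for odd $b$.

We first prove (2). By (F3) and \eqref{dense}, for $b\geq1$ the partition $((2n)^b,n^{4e})$ supports $\CE_\tau(m,e)$ if and only if $((2n)^{b-1},n^{4e})$ supports $\CE_{\tau\otimes\chi}(m-1,e)$ for some quadratic $\chi$. Quadratic twists of $\tau$ are again symplectic, so we may repeat this $b$ times. The condition becomes that $(n^{4e})$ supports $\CE_{\tau\otimes\chi}(2e,e)$ for some quadratic $\chi$. By Part III, this means that $L(\tau\otimes\chi,\half)\neq0$.

We now prove (1). Assume that (N) fails. By Propositions \ref{center} and \ref{lift}(1), we have $\CE(2e+1,e)\neq0$. By \eqref{dense} with $\chi=1$, the nonvanishing of $\CE(m-1,e)$ implies that of $\CE(m,e)$. So $e$ is a pole for every $b\geq1$.

Assume that (N) holds, and let $b\geq2$ be even. An irreducible summand $\Pi$ of $\CE(m,e)$ would have the Arthur parameter
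$$
\Psi=(\tau,a)\boxplus(\tau,b)\boxplus(1,1).
$$
Let $z$ be the element of its centralizer which is $-1$ on the first summand and $1$ on the others. By the explicit form of Arthur's sign character \cite[\S8.3.5]{CL19},
$$
\epsilon_\Psi(z)=\epsilon(\tau\times\tau,\half)^b\,\epsilon(\tau,\half)=-1.
$$
At each place, the first summand is a sum of two dual isotropic subrepresentations. Scaling them by $y$ and $y^{-1}$ gives a connected subgroup of the local centralizer which contains $z$. Hence $\langle z,\Pi_v\rangle=1$ for all $v$. This contradicts the multiplicity formula $\prod_v\langle z,\Pi_v\rangle=\epsilon_\Psi(z)$ of \cite[Theorem 1.5.2]{A13}.

So $\CE(m,e)=0$ for even $b\geq2$. For odd $b$, apply \eqref{dense} to $\CE(m+1,e)=0$, with $\chi=1$. \qed

\section{An example}

For $n=2$, Waldspurger \cite{W91} proved that a quadratic twist with nonzero central value exists when $\epsilon(\tau,\half)=1$ or some $\tau_v$ is square-integrable. These are exactly the cases where (N) fails. Hence $\CO(\CE(m,e))=p(m,e)$ at every pole when $n=2$. The next even value of $n$ behaves differently.

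\begin{thm}
Let $F=\mathbb Q$, and let $\tau$ be the symmetric cube lift to $\GL_4$ of the cusp form of weight $12$ and level one.
\begin{enumerate}
\item On $\Sp_{8m}$ and $\Mp_{8m}$, every $e\in X_m$ with $b\geq1$ is a pole, but $p(m,e)=(8^b,4^{4e})$ does not support $\CE(m,e)$.
\item The Arthur packet of $\Sp_8$ with parameter $\Psi=(\tau,2)\boxplus(1,1)$ has members in the discrete spectrum. None of them is supported by $(4,4)$, the Barbasch--Vogan dual of $(2^4,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The representation $\tau$ is cuspidal \cite{KS02}, self-dual, and unramified at all primes. Its real parameter is $V_{33}\oplus V_{11}$, where $V_w$ is induced from the character $(z/|z|)^w$ of $\mathbb C^*$. This parameter is not orthogonal, so $\tau$ is symplectic. It is not of the form $\phi\oplus\phi^\vee$, so (N) fails.

Let $\chi$ be quadratic. At a prime $\ell$, the parameter of $\tau_\ell$ is $\phi\oplus\phi^\vee$, with $\phi$ unramified of dimension two. Hence the local root number of the twist is $\det(\phi\otimes\chi_\ell)(-1)=1$. At the real place, $V_w\otimes\chi_\infty\cong V_w$ has root number $i^{w+1}$. Therefore
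$$
\epsilon(\tau\otimes\chi,\half)=i^{34}\,i^{12}=-1,
$$
and $L(\tau\otimes\chi,\half)=0$ for every $\chi$. Now apply Theorem \ref{main}, IV.

(2) The component group of $\Psi$ is generated by the image $z$ of $-1\in\mathrm{SL}_2(\mathbb C)$. The real parameter has the regular integral infinitesimal character $(17,16,6,5)$, so its packet is an Adams--Johnson packet \cite{AMR18}. The members are attached to the groups $\mathrm U(p_1,q_1)\times\mathrm U(p_2,q_2)$, with $p_i+q_i=2$. The numbers $\langle z,\Pi_\infty\rangle$ are the coefficients of the stable character of the packet, which are $(-1)^{p_1q_1+p_2q_2}$ up to a common sign \cite{AJ87}. Both signs occur. Taking the unramified member at every prime, we can therefore satisfy the multiplicity formula.

Let $\Pi$ be a discrete member, and suppose that $(4,4)$ supports it. If $\Pi$ were not cuspidal, its Satake parameters would force its cuspidal support to be $\tau\nu^{1/2}$. It would then lie in $\CE(1,\half)$, which is zero by Theorem \ref{main}, III. So $\Pi$ is cuspidal.

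By (F3), some Fourier--Jacobi coefficient of $\Pi$ attached to $(4,1^4)$ is a generic space of functions on $\Mp_4(\BA)$. By Proposition \ref{upper}, neither $(6,1^2)$ nor $(8)$ supports $\Pi$. The tower property \cite[Chapter 7]{GRS11} shows that this space is cuspidal. Let $\sigma$ be an irreducible generic summand.

For almost all $v$, the representation $\sigma_v$ is an unramified quotient of a Fourier--Jacobi module of the unramified constituent of $I_1(\half)_v$. By the local computation in \cite[Chapters 5, 6]{GRS11}, the Satake parameters of $\sigma$ are those of a quadratic twist of $\tau$. A change of the additive character only changes this twist.

Finally, pair $\sigma$ with a Fourier--Jacobi coefficient of the series $E_1(f,s)$ on $\Sp_8$, for a quadratic twist $\tau'$ of $\tau$. By \cite[Chapter 3]{GRS11}, this Rankin--Selberg integral equals
$$
\frac{L^S_{\psi'}(\sigma\times\tau',s+\half)}{L^S(\tau',s+1)\,L^S(\tau',\wedge^2,2s+1)}
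$$
times local integrals which can be made nonzero at $s=\half$. Here $\psi'$ is determined by the Whittaker character of $\sigma$. Choose $\tau'$ so that the numerator is $\zeta^S(s+\half)$. Then the integral has a pole at $s=\half$, and so $\CE_{\tau'}(1,\half)\neq0$. By Theorem \ref{main}, III, we get $L(\tau',\half)\neq0$, which contradicts the proof of (1).
\end{proof}

\end{document}
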